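\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vd}{\mathrm{vd}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SW}{SW}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]

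\title{Higher rank Segre and Verlinde series from\\ Nakajima-Yoshioka blowup relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"ottsche and Kool in 2020 conjectured formulas for the virtual Segre and Verlinde numbers of moduli spaces of sheaves of any rank on surfaces with a holomorphic 2-form. These formulas contain unknown universal power series. We find the series in closed form in all ranks and prove both formulas for all blowups of K3 surfaces. The main tool is the Nakajima-Yoshioka blowup relations.

We also show that blowups of K3 surfaces determine the series, if the latter are required to depend polynomially on the rank of the tautological class. As an application we obtain the two properties predicted by G\"ottsche and Kool: the series are algebraic, and they satisfy the Segre-Verlinde correspondence.
\end{abstract}

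\tableofcontents

\section{Introduction}

\paragraph{Motivation.}
A class $\alpha$ in the $K$-group of a surface $S$ gives a tautological class $\alpha_M$ on a moduli space $M$ of rank $\rho$ sheaves on $S$. This paper is about the Segre and Verlinde numbers
\begin{equation}
\int_{[M]^{\rm vir}}c(\alpha_M),\qquad \chi^{\rm vir}(M,\det\alpha_M).
\end{equation}
For $\rho=1$ the space $M$ is a Hilbert scheme of points, and both generating functions are products of universal series \cite{EGL}. The series which survive on K3 surfaces were computed in \cite{EGL}, \cite{MOP}. Johnson \cite{J} predicted that the remaining series of the two problems coincide after a change of variables. This was proved by G\"ottsche and Mellit \cite{GM}.

For arbitrary $\rho$ and $p_g(S)>0$, G\"ottsche and Kool \cite{GK} conjectured product formulas involving Seiberg-Witten invariants, extending the Verlinde formulas of \cite{GKW}. The canonical class enters these formulas through unknown series $A_J,B_J$. They are labeled by subsets $J\subset\{1,\dots,\rho-1\}$ and depend on an integer $r$, where $\rk\alpha=r$ for Verlinde numbers and $\rk\alpha=s=\rho+r$ for Segre numbers. G\"ottsche and Kool also conjectured that these series are algebraic and are the same in both problems. The last statement is the virtual Segre-Verlinde correspondence.

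Oberdieck \cite{O} proved the Segre formula for K3 surfaces, but there the unknown series drop out. G\"ottsche \cite{G} proposed to constrain them by conjectural blowup formulas. As far as we know, for $\rho>1$ closed expressions have only been conjectured, and only for special values of $(\rho,r)$.

We show that for all $\rho$ and $r$ the series are governed by the equation
\begin{equation}\label{eq:roots}
y^{2\rho}=\left(\frac{1+\gamma y}{1+\gamma y^{-1}}\right)^{s},\qquad \gamma^2=-v,
\end{equation}
where $v$ is the variable of the generating function. Its nontrivial roots come in pairs $y_j^{\pm1}$, and $J$ prescribes a choice of one root from each pair. For $s\geq0$ the answer is
\begin{equation}
A_J=\prod_j\frac1{1+\gamma y_j},\qquad B_J=\frac1\rho\prod_{i\leq j}(1-y_iy_j).
\end{equation}
With these series we prove both conjectured formulas for all blowups of K3 surfaces (Theorem \ref{thm:main}). We also prove that these surfaces leave no other choice of the series, in the sense of Theorem \ref{thm:unique}. We do \emph{not} prove the formulas for surfaces of positive Kodaira dimension when $\rho>1$.

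\paragraph{Method.}
We take our main idea from Bershtein and Shchechkin \cite{BS}. They write several Nakajima-Yoshioka blowup relations \cite{NY1}, \cite{NY3} containing one and the same partition function, exclude this function, and obtain closed equations for the remaining ones. They derive Painlev\'e equations in this way. We apply the procedure to sheaves on a compact surface.

We use blowup relations in the form which comes from the Grassmannian description of moduli spaces on a blowup \cite{NY2}, \cite{NY3}. Let $l$ be the degree of the first Chern class on the exceptional curve. Then an integral on the blowup equals an integral on the original surface with the insertion of a Hankel determinant
\begin{equation}\label{eq:Hankelintro}
\det\left(\Res\frac{x^{i+j+\mu}\,dx}{Y(x)}\right)_{i,j=0}^{l-1},
\end{equation}
where $Y(x)$ collects the characteristic classes of the fiber of the universal sheaf at the center of the blowup. The relation looks the same for Segre and Verlinde numbers. The only difference is that $x$ is $1+u$ in the first case and $\exp u$ in the second, where $u$ is a Chern root.

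We use this relation twice. For $\rho=l=1$ the same space on the blowup projects to two Hilbert schemes. Excluding it, we get a closed equation for the average of $Y$, and this equation can be solved. Next, the relations for $l,l+\rho,l+2\rho,\dots$ all compute the same number. So we may let $l\to\infty$, and a Szeg\H{o} type formula turns \eqref{eq:Hankelintro} into a sum of $2^{\rho-1}$ terms. These terms give $A_J$ and $B_J$.

\paragraph{Content.}
In Section \ref{sec:setup} we recall the conjecture, state the results and list the known theorems which we use. In Section \ref{sec:blowup} we derive the blowup relation and find $Y$. In Section \ref{sec:series} we pass to the limit and prove Theorems \ref{thm:main} and \ref{thm:unique}. There we also show that the answer satisfies a Toda-like bilinear equation. Open questions are collected in Section \ref{sec:disc}. The Appendix contains the formula for Hankel determinants.

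\section{Segre and Verlinde numbers}\label{sec:setup}

\subsection{The G\"ottsche-Kool formulas}

Let $(S,H)$ be a smooth complex projective polarized surface with $b_1(S)=0$ and canonical class $K$. Let $M$ be the moduli space of Gieseker semistable torsion free sheaves of rank $\rho\geq1$ with Chern classes $c_1,c_2$. We always assume that there are no strictly semistable sheaves. Then $M$ has a virtual class of dimension
\[
\vd=2\rho c_2-(\rho-1)c_1^2-(\rho^2-1)\chi(\cO_S).
\]
Let $\mathbb E$ be the universal sheaf. The normalized class $\cE=\mathbb E\otimes(\det\mathbb E)^{-1/\rho}\in K(S\times M)_\QQ$ is defined even if $\mathbb E$ exists only locally. For $\alpha\in K(S)_\QQ$ put
\[
\alpha_M=-\mathrm{pr}_{M!}(\alpha\otimes\cE).
\]
For $\rho=1$ this is the usual $\alpha^{[n]}$, up to a trivial summand.

\paragraph{Uniform notation.}
Fix $r\in\ZZ$ and put
\[
s=\rho+r,\qquad R=r/\rho,\qquad \sigma=s/\rho=1+R .
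\]
The index $e$ equals $0$ in the Segre case and $1$ in the Verlinde case. To a Chern root $u$ we attach $x=1+u$ if $e=0$, and $x=\exp u$ if $e=1$. For a class $\mathcal A-\mathcal B$, where the roots of the bundles $\mathcal A$ and $\mathcal B$ give $x_a$ and $x_b$, we put
\begin{equation}\label{eq:PhiY}
\Phi(\mathcal A-\mathcal B)=\frac{\prod x_a}{\prod x_b},\qquad
Y_{\mathcal A-\mathcal B}(x)=\frac{\prod(x-x_a)}{\prod(x-x_b)} .
\end{equation}
So $\Phi$ is the total Chern class for $e=0$ and $\exp c_1$ for $e=1$. Both $Y$ and $1/Y$ are Laurent polynomials in $x-1$ with coefficients in cohomology. Both $\Phi$ and $Y$ are expressed through the Chern character, and we use them also for rational classes.

We write $\int^{(e)}$ for integration against the (virtual) fundamental class multiplied by the $e$-th power of the (virtual) Todd class. Put
\begin{equation}
I_e(M,\alpha)=\int_M^{(e)}\Phi(\alpha_M),\qquad \rk\alpha=s-e\rho .
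\end{equation}
Then $I_0$ is the virtual Segre number. By the virtual Riemann-Roch theorem \cite{FG}, $I_1$ is the virtual Verlinde number, denoted by $\chi^{\rm vir}(M,\mu(L)\otimes E^{r})$ in \cite{GK}, where $L=c_1(\alpha)$.

\paragraph{The conjecture.}
Introduce the following series in a variable $v$:
\begin{equation}\label{eq:bU}
\begin{aligned}
e=0:&\quad b=(1+Rv)^{-1},& U^2&=\frac{b^{-\sigma(\rho^2+1)}(1+v)^{1-s^2}}{1+R^2v},\\
e=1:&\quad b=(1+v)^{-\sigma},& U^2&=\frac{(1+v)^{2+R^2}}{1+R^2v}.
\end{aligned}
\end{equation}
In both cases put
\begin{equation}\label{eq:zVW}
z=v\,b^{2-\sigma},\qquad V=b^\rho(1+v)^s,\qquad W^2=(1+v)/V .
\end{equation}
The series $b,U,V,W$ and $z^{1/2}/v^{1/2}$ start with $1$. Note that $V=1$ for $e=1$. Let $\varepsilon=\exp(2\pi\ii/\rho)$. Let $\SW(a)$ be the Seiberg-Witten invariant of the spin$^c$ structure with determinant $2a-K$.

\begin{conj}\cite{GK}\label{conj}
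(a) There are invertible series $A,A_j,B,B_{ij}\in\CC[[v^{1/2}]]$, $1\leq i\leq j<\rho$, depending only on $\rho,r,e$, with the following property. If $p_g(S)>0$ and $\alpha\in K(S)$, then $I_e(M,\alpha)$ is the coefficient of $z^{\vd/2}$ in
\begin{multline}\label{eq:GK}
\rho^{2-\chi(\cO_S)+K^2}\,V^{c_2(\alpha)}\,W^{c_1(\alpha)^2-c_1(\alpha)K}\,U^{\chi(\cO_S)}A^{c_1(\alpha)K}B^{K^2}\\
\times\sum_{a_1,\dots,a_{\rho-1}\in H^2(S,\ZZ)}\ \prod_{j}\varepsilon^{j\,a_jc_1}\SW(a_j)A_j^{a_jc_1(\alpha)}\prod_{i\leq j}B_{ij}^{a_ia_j}.
\end{multline}
(b) These series are algebraic functions.

\noindent(c) They do not depend on $e$ (the Segre-Verlinde correspondence).
\end{conj}

In \cite{GK} the Segre formula is written in the variable $t=v/(1+Rv)$, and the factor $W^{-c_1(\alpha)K}$ is absorbed into the unknown series.

For $J\subset\{1,\dots,\rho-1\}$ put $\|J\|=\sum_{j\in J}j$ and
\begin{equation}\label{eq:AJ}
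A_J=A\prod_{j\in J}A_j,\qquad B_J=B\prod_{i\leq j,\ i,j\in J}B_{ij},\qquad
T(k,l)=\frac1\rho\sum_J\varepsilon^{l\|J\|}\frac{A_J^{\,k}}{B_J}.
\end{equation}
Suppose that $S$ is obtained from a K3 surface by $N$ blowups, and let $C_1,\dots,C_N$ be the total transforms of the exceptional curves. Then $K=\sum C_i$. The Seiberg-Witten basic classes are the sums of subsets of the $C_i$, and each has invariant $1$. Hence the conjectured formula becomes
\begin{equation}\label{eq:GKK3}
I_e(M,\alpha)=\Coeff_{z^{\vd/2}}\Big[V^{c_2(\alpha)}W^{c_1(\alpha)^2-c_1(\alpha)K}U^2\prod_{i=1}^NT(k_i,l_i)\Big],
\end{equation}
where $k_i=c_1(\alpha)C_i$ and $l_i=c_1C_i$.

\subsection{Closed form of the universal series}

Put $\gamma=\ii v^{1/2}$ and $s_-=\min(s,0)$. For a variable $\xi$ put $\eta=\gamma\xi$, $\bar\eta=\gamma/\xi$ and $X=\xi+\xi^{-1}$. Define $\Psi$ and $P$ by
\begin{equation}\label{eq:Psi}
\Psi=\frac{\eta^\rho(1+\bar\eta)^s-\bar\eta^\rho(1+\eta)^s}{\eta-\bar\eta}=\big((1+\eta)(1+\bar\eta)\big)^{s_-}P(X).
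\end{equation}
Then $P$ is a polynomial in $X$ of degree $m-1$, where $m=\max(\rho,|r|)$. The polynomial $\gamma^{1-\rho}P$ has coefficients in $\ZZ[\gamma]$, and at $\gamma=0$ it equals $(\xi^\rho-\xi^{-\rho})/(\xi-\xi^{-1})$. By Hensel's lemma the roots of $P$, listed with multiplicities, can be written as $y_j+y_j^{-1}$, where
\begin{itemize}
\item $y_j\in\CC[[\gamma]]$ and $y_j(0)=\exp(\pi\ii j/\rho)$ for $1\leq j<\rho$;
\item $y_j$ is a Puiseux series in $\gamma$ of positive order for $\rho\leq j<m$.
\end{itemize}
All $y_j^{\pm1}$ satisfy \eqref{eq:roots}. Symmetric functions of $y_\rho,\dots,y_{m-1}$ belong to $\CC[[\gamma]]$.

\begin{defn}
For $J\subset\{1,\dots,\rho-1\}$ let $y^J_j=y_j^{-1}$ if $j\in J$, and $y_j^J=y_j$ otherwise. Put
\begin{equation}\label{eq:answer}
\begin{aligned}
A_J&=(1+v)^{-s_-}\prod_{j=1}^{m-1}(1+\gamma y^J_j)^{-1},\\
B_J&=\frac1\rho\,(1+v)^{s_-(s_-+1)/2}\prod_{j=1}^{m-1}(1+\gamma y_j^J)^{s_-}\prod_{1\leq i\leq j<m}(1-y^J_iy^J_j).
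\end{aligned}
\end{equation}
\end{defn}

Each factor of $A_J$ involves at most one of the choices $y_j^{\pm1}$, and each factor of $B_J$ involves at most two. Therefore these series have the form \eqref{eq:AJ} with uniquely determined $A,A_j,B,B_{ij}$.

\begin{thm}\label{thm:main}
Let $\rho\geq1$, $r\in\ZZ$ and $e\in\{0,1\}$. Let $S$ be obtained from a projective K3 surface by $N\geq1$ blowups, and let $H,c_1,c_2$ be any data without strictly semistable sheaves. Then formula \eqref{eq:GKK3} holds with the series \eqref{eq:answer}. These series are algebraic and do not depend on $e$.
\end{thm}

\begin{thm}\label{thm:unique}
Fix $\rho$ and $e$. Suppose that \eqref{eq:GKK3} holds for all blowups of K3 surfaces with some invertible series $A'_J,B'_J\in\CC[[v^{1/2}]]$. Then they give the same sums $T(k,l)$, $k,l\in\ZZ$, as the series \eqref{eq:answer}. If $|r|\geq\rho$, they coincide with \eqref{eq:answer} up to a permutation of the subsets $J$ preserving $\varepsilon^{\|J\|}$.

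The coefficients of the series \eqref{eq:answer} are polynomials in $r$. Up to such a permutation, \eqref{eq:answer} is the only family of solutions with this property.
\end{thm}

So any polynomial family of series which satisfies part (a) of Conjecture \ref{conj} is given by \eqref{eq:answer}, and it satisfies parts (b) and (c).

\subsection{Known results}

We use three results from the literature. The first one is a consequence of Mochizuki's formula \cite[Theorem 7.5.2]{Moc} and of the universality of integrals over Hilbert schemes, see \cite[Section 2]{GK}. For $\rho=1$ it is contained in \cite{EGL}.

\begin{thm}\cite{Moc}, \cite{GK}\label{thm:Moc}
Let $p_g(S)>0$ and $c_1H>\rho KH$. Assume that the sheaves in $M$ have Euler characteristic greater than $\rho\chi(\cO_S)$. Then
\[
I_e(M,\alpha)=\sum_{a_1,\dots,a_{\rho-1}}\Theta\cdot\prod_j\SW(a_j),
\]
where $\Theta$ is a universal function of $\rho,r,e,c_2,\chi(\cO_S),c_2(\alpha)$ and of the intersection numbers of the classes $K,c_1,c_1(\alpha),a_j$. It is polynomial in $c_2(\alpha)$ and in the intersection numbers involving $c_1(\alpha)$.
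\end{thm}

Now let $S_0$ be a projective K3 surface. For $\alpha\in K(S_0)_\QQ$ with Mukai vector $(\alpha_0,\alpha_1,\alpha_2)$, let $\bar\alpha$ be the class with Mukai vector $(\alpha_0/\rho,\alpha_1,\rho\alpha_2)$. The second result is due to Oberdieck and is based on Markman's monodromy operators \cite{Mar}.

\begin{thm}\cite{O}\label{thm:O}
Let $M_0$ be a fine projective moduli space of stable sheaves of rank $\rho$ on $S_0$, of dimension $2n\geq4$. Take any polynomial in the classes $\ch_j(T_{M_0})$ and $\ch_j(\alpha_{M_0})$, where $j>0$ and $\alpha$ runs over $K(S_0)_\QQ$. Its integral over $M_0$ equals the integral over $S_0^{[n]}$ of the same polynomial in $\ch_j(T_{S_0^{[n]}})$ and $\ch_j(\bar\alpha^{[n]})$.
\end{thm}

The third result is the rank one formula on K3 surfaces. See \cite{GM} for the parametrization used here.

\begin{thm}\cite{MOP}, \cite{EGL}\label{thm:K3}
Let $\beta\in K(S_0)_\QQ$ have rank $\sigma-e$. Then
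\[
Z(\beta):=\sum_{n\geq0}z^n\int^{(e)}_{S_0^{[n]}}\Phi(\beta^{[n]})=V_1^{c_2(\beta)}W_1^{c_1(\beta)^2}U_1^2,
\]
where $V_1,W_1,U_1$ are given by \eqref{eq:bU}, \eqref{eq:zVW} with $(\rho,s)$ replaced by $(1,\sigma)$.
\end{thm}

This theorem is usually stated for integral classes. It extends to rational ones, since the coefficients on both sides are polynomials in the rank, $c_1(\beta)^2$ and $c_2(\beta)$.

\section{From blowup relations to Hankel determinants}\label{sec:blowup}

\subsection{Gysin formulas}

Below $\Res$ denotes the coefficient of $(x-1)^{-1}dx$. For $\mu\in\QQ$ the function $x^\mu$ is expanded at $x=1$.

\begin{lemma}\label{lem:Gysin}
Let $\mathcal B\to\mathcal A$ be a map of vector bundles on a smooth projective variety $\mathcal M$. Put $Y=Y_{\mathcal A-\mathcal B}$ and $\rho=\rk\mathcal A-\rk\mathcal B$.

(a) Suppose that the scheme of rank $l$ quotients $Q$ of the cokernel is smooth of dimension $\dim\mathcal M+l(\rho-l)$. Let $F$ be a symmetric power series. Then the pushforward with respect to $\int^{(e)}$ of $F$, evaluated on the roots of $Q$, equals
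\begin{equation}\label{eq:Gysin}
\frac1{l!}\Res_{x_1}\cdots\Res_{x_l}F(x_1,\dots,x_l)\prod_{i\neq j}(x_i-x_j)\prod_{i=1}^l\frac{x_i^{e(\rho-l)}dx_i}{Y(x_i)}.
\end{equation}

(b) Suppose that $\rho=1$, that $c_1(\mathcal A-\mathcal B)=0$, and that the scheme of lines $\mathcal L\subset\mathcal B$ mapping to zero is smooth of dimension $\dim\mathcal M-2$. Then the pushforward of $F$, evaluated on $\mathcal L$, equals $\Res F(x)\,x^{-e}\,Y(x)\,dx$.
\end{lemma}

\begin{proof}
In (a) the scheme is the zero locus of a regular section of $\Hom(\mathcal B,Q)$ on the Grassmann bundle of $\mathcal A$. Apply the fixed point formula on this bundle, with the Euler class for $e=0$ and the Koszul complex for $e=1$. We get the sum, over $l$-element subsets $\{x_i\}$ of the $x_a$, of
\[
F(x_1,\dots,x_l)\prod_i\frac{\prod_b x_i^{-e}(x_i-x_b)}{\prod'_{a}x_i^{-e}(x_i-x_a)},
\]
where $\prod'$ runs over the remaining roots of $\mathcal A$. This is the sum of residues \eqref{eq:Gysin}.

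In (b) we use the section of $\Hom(\mathcal L,\mathcal A)$ on the bundle of lines in $\mathcal B$. The fixed point $x=x_b$ contributes
\[
F(x)\,\frac{\prod_ax_a^{-e}(x_a-x)}{\prod_{b'\neq b}x_{b'}^{-e}(x_{b'}-x)}.
\]
For $e=1$ we have $\prod x_a=\prod x_b$. So in both cases this is the residue of $Fx^{-e}Y\,dx$ at $x_b$.
\end{proof}

Formula \eqref{eq:Gysin} remains true if $\mathcal A$, $\mathcal B$ and $Q$ are twisted by a rational power of a line bundle on $\mathcal M$. Indeed, it is invariant under translations of $x$ for $e=0$ and under dilations for $e=1$. The same proof works for a fiber product of several Grassmannians, provided that it is smooth of the expected dimension, and gives one multiple residue for each factor.

For $F=\prod x_i^{\mu-e(\rho-l)}$ the expression \eqref{eq:Gysin} equals $(-1)^{l(l-1)/2}D_l(\mu;Y)$, where
\begin{equation}
D_l(\mu;Y)=\det\left(\Res\frac{x^{i+j+\mu}\,dx}{Y(x)}\right)_{i,j=0}^{l-1}.
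\end{equation}

\subsection{The blowup relation}\label{ssec:blowup}

Let $\pi\colon S\to S_0$ be the blowup of a K3 surface at distinct points $p_1,\dots,p_N$, where $N\geq1$, and put $C=\sum C_i$. Let $H_0$ be ample on $S_0$. In this subsection we assume that
\begin{equation}\label{eq:coprime}
c_1=\pi^*c-\sum l_iC_i,\qquad \gcd(\rho,cH_0)=1,
\end{equation}
and that $H$ is proportional to $\pi^*H_0-\epsilon C$ with $\epsilon>0$ sufficiently small. Then $M$ consists of the torsion free sheaves which are slope stable with respect to $\pi^*H_0$. We simply call them stable.

For a stable sheaf $G$, a map $G\to G\otimes K$ gives an endomorphism of the stable bundle $(\pi_*G)^{\vee\vee}$, so it is a scalar. Hence the trace free part of $\Ext^2(G,G)$ vanishes, and $M$ is smooth of dimension $\vd$. By Riemann-Roch
\begin{equation}\label{eq:vd}
\vd(G)=c^2-\sum l_i(l_i+\rho)-2\rho\chi(G)+2\rho^2+2 .
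\end{equation}
In particular this number is nonnegative for every stable $G$. We assume $\vd\geq0$, since otherwise both sides of \eqref{eq:GKK3} vanish.

Twisting by $\cO(-C_i)$ changes neither $M$ nor $\cE$, and it replaces $l_i$ by $l_i+\rho$. So all $l_i$ can be taken as large as we wish.

Let $M_0$ be the moduli space of stable sheaves $E$ on $S_0$ of rank $\rho$ with $c_1(E)=c$ and $\chi(E)=\chi(G)+\sum l_i$. It is a fine moduli space, smooth of dimension
\begin{equation}\label{eq:n}
2n=\vd+\sum l_i(l_i-\rho).
\end{equation}
The following description goes back to Nakajima and Yoshioka \cite{NY2}. We give a proof in the form which we need.

\begin{prop}\label{prop:Gr}
Suppose that $2l_i>\vd$ for all $i$. Then $M$ is isomorphic to the scheme of sheaves $E\in M_0$ equipped with $l_i$-dimensional quotients $Q_i$ of the fibers $E|_{p_i}$. The isomorphism is given by
\begin{equation}\label{eq:G}
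G=\ker\Big(\pi^*E\to\bigoplus Q_i\otimes\cO_{C_i}\Big).
\end{equation}
\end{prop}

\begin{proof}
The sheaf $E$ has a locally free resolution of length one, and it stays exact after pullback. So $L\pi^*E=\pi^*E$, and \eqref{eq:G} defines a flat family of sheaves with the required Chern classes. We have
\[
R\pi_*G(C)=E,\qquad R\pi_*G=\ker\Big(E\to\bigoplus Q_i\Big),
\]
also in families. Hence $G$ determines $(E,Q_i)$.

Let $\mathcal T$ be the torsion subsheaf of $G$. It is supported on $C$. Since $\pi_*G$ is torsion free, $\pi_*\mathcal T=0$, and therefore $\chi(\mathcal T)\leq0$. If $\mathcal T\neq0$, then $c_1(\mathcal T)=\sum t_iC_i$ with $t_i\geq0$ not all zero. The stable sheaf $G/\mathcal T$ has $l_i+t_i$ in place of $l_i$, and $\chi(G/\mathcal T)\geq\chi(G)$. By \eqref{eq:vd} we get $\vd(G/\mathcal T)\leq\vd-2\min l_i<0$, which is impossible. So $G\in M$.

Conversely, let $G\in M$. Then $\Hom(G,\cO_{C_i}(-1))=0$. Indeed, the kernel of a surjection $G\to\cO_{C_i}(-j)$ with $j\geq1$ would be stable, with $l_i+1$ in place of $l_i$ and with Euler characteristic at least $\chi(G)$. This again contradicts \eqref{eq:vd}. By Serre duality on $C_i$ we get $H^1(G(C)|_{C_i})=H^1(G|_{C_i})=0$, so $R^1\pi_*G(C)=R^1\pi_*G=0$. This gives an exact sequence
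\[
0\to\pi_*G\to E\to\bigoplus Q_i\to0,\qquad E=\pi_*G(C),\quad Q_i=H^0(G(C)|_{C_i}),
\]
where $\dim Q_i=l_i$ and $E\in M_0$. Let $\widetilde G$ be the sheaf \eqref{eq:G} constructed from these data. The natural map $\pi^*E\to G(C)$ sends $\widetilde G$ to $G$, and it is an isomorphism outside $C$. The sheaf $\widetilde G$ is torsion free and has the same Chern character as $G$. Hence $\widetilde G\cong G$.

So we have a proper surjective monomorphism onto the smooth scheme $M$. It is an isomorphism.
\end{proof}

Now let $\alpha\in K(S)$ have rank $s-e\rho$ and $c_1(\alpha)=\pi^*D-\sum k_iC_i$. Put
\[
\alpha'=\pi_!\Big(\alpha\otimes\cO\big(\textstyle\sum l_iC_i/\rho\big)\Big)\in K(S_0)_\QQ,\qquad \kappa_i=k_i-\sigma l_i .
\]
The class $\alpha'$ has the same rank as $\alpha$, and $c_1(\alpha')=D$. For $e=0$ the Grothendieck-Riemann-Roch formula gives
\begin{equation}\label{eq:delta}
c_2(\alpha')=c_2(\alpha)+\sum_i\delta(k_i,l_i),\qquad
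\delta(k,l)=\frac{k^2}2-\frac{kl}\rho+\frac{\sigma l^2}{2\rho}+\frac{k-\sigma l}2 .
\end{equation}
Let $\cE_0$ be the normalized universal class on $S_0\times M_0$, and let $\cE_p$ be its restriction to $\{p\}\times M_0$. The Chern character of $\cE_p$ does not depend on $p$.

\begin{prop}[blowup relation]\label{prop:blowup}
If $2l_i>\vd$ for all $i$, then
\begin{equation}\label{eq:blowup}
I_e(M,\alpha)=\int^{(e)}_{M_0}\Phi(\alpha'_{M_0})\prod_{i=1}^N(-1)^{l_i(l_i-1)/2}D_{l_i}(\kappa_i+s;Y_{\cE_p}).
\end{equation}
\end{prop}

\begin{proof}
Let $\widetilde Q_i$ be the tautological quotient bundle $Q_i$ twisted by $(\det E|_{p_i})^{-1/\rho}$. By \eqref{eq:G} we have
\[
\cE=\Big(\pi^*\cE_0-\sum\cO_{C_i}\boxtimes\widetilde Q_i\Big)\otimes\cO\big(\textstyle\sum l_iC_i/\rho\big).
\]
Riemann-Roch on $C_i$ then gives
\[
\alpha_M=\alpha'_{M_0}+\sum_i\Big(k_i+(\rho-l_i)\frac{\rk\alpha}\rho\Big)\widetilde Q_i .
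\]
Since $\rk\alpha=s-e\rho$, the coefficient of $\widetilde Q_i$ equals $\kappa_i+s-e(\rho-l_i)$. By Proposition \ref{prop:Gr} and \eqref{eq:n}, the space $M$ is a fiber product of Grassmannians over $M_0$, and it is smooth of the expected dimension. It remains to apply Lemma \ref{lem:Gysin}(a) to a two-term locally free resolution of the universal sheaf, restricted to the points $p_i$.
\end{proof}

\subsection{Point insertions on a K3 surface}

To use \eqref{eq:blowup} we need to integrate polynomials in the coefficients of $Y_{\cE_p}$. Put $u=x-1$. Define $\eta,\bar\eta\in\QQ[u^{\pm1}][[v]]$ by
\begin{equation}\label{eq:curve}
x=b(1+\eta)(1+\bar\eta),\qquad \eta\bar\eta=-v,\qquad \eta\equiv u \pmod v,
\end{equation}
and put
\begin{equation}\label{eq:Y1}
Y_1(x)=b\,\eta\,(1+\bar\eta)^\sigma .
\end{equation}

\begin{prop}\label{prop:point}
Let $\dim M_0=2n\geq4$, and let $\alpha\in K(S_0)_\QQ$ have rank $s-e\rho$. Let $\Pi(Y)$ be a polynomial in the coefficients of $1/Y$. Then
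\begin{equation}
\int^{(e)}_{M_0}\Phi(\alpha_{M_0})\,\Pi(Y_{\cE_p})=\Coeff_{z^n}\Big[V^{c_2(\alpha)}W^{c_1(\alpha)^2}U^2\,\Pi(Y_1^\rho)\Big].
\end{equation}
\end{prop}

\begin{proof}
\emph{Reduction to rank one.} We have $(\cO_p)_{M_0}=-\cE_p$ and $\overline{\cO_p}=\rho\,\cO_p$. So Theorem \ref{thm:O} replaces $M_0$ by $S_0^{[n]}$, the class $\alpha$ by $\beta=\bar\alpha$, and $Y_{\cE_p}$ by $Y_{\mathcal I_p}^\rho$. Here $\mathcal I$ is the universal ideal sheaf. The rank of $\beta$ is $\sigma-e$. For $e=0$ we have
\[
c_2(\beta)=\rho c_2(\alpha)+\tfrac12(1-\rho)c_1(\alpha)^2-\sigma(\rho^2-1).
\]
Therefore Theorem \ref{thm:K3} gives $Z(\beta)=V^{c_2(\alpha)}W^{c_1(\alpha)^2}U^2$ for both values of $e$. For a characteristic class $O$ of $\mathcal I_p$ put
\[
\langle O\rangle=Z(\beta)^{-1}\sum_nz^n\int^{(e)}_{S_0^{[n]}}\Phi(\beta^{[n]})\,O .
\]
It remains to show that this average is multiplicative and that $\langle Y_{\mathcal I_p}\rangle=Y_1$.

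\emph{Multiplicativity.} For a class $\omega$ of rank $0$, insert $\exp\sum_{j>0}t_j\ch_j(\omega^{[n]})$ into the series $Z(\beta)$. The integrand is a product of multiplicative classes of the tangent bundle and of tautological classes. By \cite[Theorem 4.1]{EGL} the result depends only on the Chern numbers of the surface, $\beta$ and $\omega$. It is multiplicative under disjoint unions, so its logarithm is linear in these numbers, as in \cite[Theorem 4.2]{EGL}.

For $\omega=q\,\cO_p$ the only nonzero Chern number involving $\omega$ is $\ch_2(\omega)=q$. So the logarithm equals $\log Z(\beta)+q\,g(t)$ for some series $g$. On the other hand, the factor $q$ can be absorbed into the $t_j$. Hence $g$ is linear in $t$. This means that $\langle\cdot\rangle$ is a ring homomorphism. In particular, if $Y=\langle Y_{\mathcal I_p}\rangle\in\QQ[u^{\pm1}][[z]]$, then $\langle1/Y_{\mathcal I_p}\rangle=1/Y$.

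\emph{Equation for $Y$.} Consider the scheme of pairs $I'\subset I$ of ideals of colengths $n+1$ and $n$ with $I/I'\cong\cO_p$. This is the Grassmannian of Proposition \ref{prop:Gr} for $\rho=l=1$. For general $p$ it is smooth of dimension $2n$, because the nested Hilbert scheme is smooth \cite{Ch}. It carries the line bundle $\mathcal L=I/I'$, and
\[
\beta^{[n+1]}=\beta^{[n]}+(\sigma-e)\mathcal L .
\]
Over $S_0^{[n]}$ it is the scheme of one-dimensional quotients of $I|_p$. Over $S_0^{[n+1]}$ it is the scheme of lines in $\Ext^1(\cO_p,I')\cong\mathrm{Tor}_1(I',\cO_p)$.

So both parts of Lemma \ref{lem:Gysin} apply to the integral of $\Phi(\beta^{[n+1]})\,x^eF(x)$ over this scheme, where $x$ corresponds to $\mathcal L$. We exclude this integral from the two relations and sum over $n$. The result is
\begin{equation}\label{eq:loop}
\Res F(x)\left(Y(x)-\frac{z\,x^\sigma}{Y(x)}\right)dx=0\qquad\text{for all }F\in\QQ[[u]].
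\end{equation}
By \eqref{eq:PhiY} we have $Y\equiv u\pmod z$ and $Y=u+y_0+O(u^{-1})$. Since $c_1(\mathcal I_p)=0$, we also have
\begin{equation}\label{eq:norm}
y_0=0\quad\text{for }e=0,\qquad\quad Y|_{x=0}=-1\quad\text{for }e=1 .
\end{equation}
These conditions determine $Y$ order by order in $z$. Indeed, \eqref{eq:loop} expresses the polar part of each coefficient through the previous ones, and \eqref{eq:norm} fixes its constant term.

\emph{Solution.} Put $\overline Y_1=b\bar\eta(1+\eta)^\sigma$. Then
\begin{equation}\label{eq:YYbar}
Y_1\overline Y_1=-v\,b^{2-\sigma}x^\sigma=-z\,x^\sigma .
\end{equation}
The sum $Y_1+\overline Y_1$ is symmetric in $\eta,\bar\eta$. So it is a power series in $v$ and $\eta+\bar\eta=x/b-1+v$, and it has no pole at $u=0$. This proves \eqref{eq:loop} for $Y_1$.

Next, $\bar\eta=O(u^{-1})$, which gives
\[
Y_1=u+\big(1-b(1+Rv)\big)+O(u^{-1}).
\]
At $x=0$ we have $\eta=-1$ and $\bar\eta=v$, so $Y_1|_{x=0}=-b(1+v)^\sigma$. Hence \eqref{eq:norm} is exactly the definition \eqref{eq:bU} of $b$. We conclude that $Y=Y_1$.
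\end{proof}

\begin{Remark}
Equation \eqref{eq:loop} is the non-equivariant limit of the simplest of Nekrasov's Dyson-Schwinger equations \cite{N}.
\end{Remark}

We now combine Propositions \ref{prop:blowup} and \ref{prop:point} with \eqref{eq:n} and \eqref{eq:delta}. Recall that $V=1$ for $e=1$. For all sufficiently large $l_i$ we obtain
\begin{equation}\label{eq:IF}
I_e(M,\alpha)=\Coeff_{z^{\vd/2}}\Big[V^{c_2(\alpha)}W^{D^2}U^2\prod_{i=1}^N\cF(k_i,l_i)\Big],
\end{equation}
where
\begin{equation}\label{eq:F}
\cF(k,l)=(-1)^{l(l-1)/2}\,z^{-l(l-\rho)/2}\,V^{\delta(k,l)}\,D_l(k-\sigma l+s;Y_1^\rho).
\end{equation}

\section{Universal series}\label{sec:series}

\subsection{The limit of large $l$}

In this section $A_J$, $B_J$ and $T(k,l)$ are defined by \eqref{eq:answer}. Since $A_J(0)=1$, the sum $T(k,l)$ makes sense for all $k\in\QQ$.

\begin{prop}\label{prop:limit}
There is $\theta>0$, depending only on $\rho$ and $r$, such that for all $k\in\QQ$ and $l\geq1$
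\begin{equation}
\cF(k,l)=W^{-k(k+1)}\,T(k,l)+O(\gamma^{\theta l}).
\end{equation}
\end{prop}

We start with the factorizations of $\Psi$. Let $\Lambda$ be the leading coefficient of $P$. We have $X-y-y^{-1}=-y^{-1}(1-y\xi)(1-y/\xi)$. So for every $J$
\begin{equation}\label{eq:WH}
\Psi=\Psi_J\,\varphi_J(\xi)\,\varphi_J(\xi^{-1}),
\end{equation}
where
\[
\varphi_J(\xi)=(1+\gamma\xi)^{s_-}\prod_{j=1}^{m-1}(1-y_j^J\xi),\qquad \Psi_J=\Lambda\prod_{j=1}^{m-1}\Big(-\frac1{y^J_j}\Big).
\]
In the notation \eqref{eq:Z} of the Appendix, formulas \eqref{eq:answer} read
\begin{equation}\label{eq:ABphi}
A_J=\frac1{\varphi_J(-\gamma)},\qquad B_J=\frac1{\rho\,\cZ(\varphi_J)} .
\end{equation}

\begin{lemma}\label{lem:omega}
We have
\[
(-v^{1/2})^{1-\rho}\,\Psi_J\,A_J^{-\sigma}\,(1+v)^{-\sigma(s-1)/2}=\varepsilon^{\|J\|}.
\]
\end{lemma}

\begin{proof}
Denote the left side by $\omega_J$. Comparing the lowest order terms in \eqref{eq:WH}, we see that $\omega_J$ is a power series in $\gamma$ with constant term
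\[
\ii^{\rho-1}\prod_{j<\rho}y_j^J(0)^{-1}=\varepsilon^{\|J\|}.
\]
So it is enough to prove that $\omega_J^{2\rho}=\pm1$.

Put $X_0=-\gamma-\gamma^{-1}$. For every $y=y_j^J$ we have $(1+\gamma y)(1+\gamma/y)=\gamma(y+y^{-1}-X_0)$. Hence \eqref{eq:roots} gives
\[
(1+\gamma y)^{2s}=y^{2\rho}\,\gamma^s\,(y+y^{-1}-X_0)^s .
\]
Multiplying over $j$ we get
\begin{equation}\label{eq:prodroots}
\Psi_J^{2\rho}\prod_j(1+\gamma y^J_j)^{2s}=\pm\Lambda^{2\rho-s}\,\gamma^{s(m-1)}\,P(X_0)^s .
\end{equation}
The point $X_0$ corresponds to $\eta=-1$, $\bar\eta=v$. From \eqref{eq:Psi} we read off
\[
\begin{array}{c|c|c|c}
 & m & \Lambda & \pm P(X_0)\\ \hline
s<0 & \rho-s & \gamma^{m-1} & \gamma^{2\rho}(1+v)^{-s-1}\\
0<s<2\rho & \rho & \gamma^{\rho-1} & (1+v)^{s-1}\\
s>2\rho & s-\rho & -\gamma^{\rho+s-1} & (1+v)^{s-1}
\end{array}
\]
The middle row also serves for $s=0$ and $s=2\rho$, because then $P(X_0)$, respectively $\Lambda$, drops out of \eqref{eq:prodroots}. Since $\prod_j(1+\gamma y_j^J)=A_J^{-1}(1+v)^{-s_-}$, in all cases \eqref{eq:prodroots} becomes
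\[
\Psi_J^{2\rho}A_J^{-2s}=\pm\gamma^{2\rho(\rho-1)}(1+v)^{s(s-1)} .
\]
This is the required identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Put $\kappa=k-\sigma l$. We pass from $u$ to $\eta$ by \eqref{eq:curve}. This change of variable in $\QQ((u))[[v]]$ is the identity modulo $v$, so it preserves residues. We have $dx=b(\eta-\bar\eta)\,d\eta/\eta$. By \eqref{eq:YYbar}, for a polynomial $g$
\[
\Res\frac{g(x)\,x^{\kappa+s}\,dx}{Y_1^\rho}=b^{1+\rho}(-z)^{-\rho}\,\CT\Big[g(x)\,x^\kappa\,(\eta-\bar\eta)\,\bar\eta^\rho(1+\eta)^s\Big],
\]
where $\CT$ is the constant term in $\eta$. The expression in brackets is a power series in $\eta=\gamma\xi$ and $\bar\eta=\gamma/\xi$, so we can symmetrize it with respect to $\eta\leftrightarrow\bar\eta$. In the notation \eqref{eq:H} we obtain
\[
\Res\frac{g(x)\,x^{\kappa+s}\,dx}{Y_1^\rho}=b^{1+\rho}(-z)^{-\rho}\,\gamma^2\,\mathsf E\big[g(x)\,x^\kappa\,\Psi\big].
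\]
Since $x=b(1-v)+b\gamma X$, it follows that
\[
D_l(\kappa+s;Y_1^\rho)=\big(b^{1+\rho}(-z)^{-\rho}\gamma^2\big)^l\,(b\gamma)^{l(l-1)}\,\mathsf H_l[x^\kappa\Psi].
\]
We substitute this into \eqref{eq:F} and use $z=vb^{2-\sigma}$. This gives
\begin{equation}\label{eq:FH}
\cF(k,l)=(-v^{1/2})^{(1-\rho)l}\,b^{\sigma l(l+\rho)/2}\,V^{\delta(k,l)}\,\mathsf H_l[x^\kappa\Psi].
\end{equation}

Now $x^\kappa=b^\kappa(1+\gamma\xi)^\kappa(1+\gamma/\xi)^\kappa$. We apply Lemma \ref{lem:Szego} with $t_j=y_j$ for $j<\rho$, and with
\[
\varphi(\xi)=(1+\gamma\xi)^{\kappa+s_-}\prod_{j=\rho}^{m-1}(1-y_j\xi).
\]
The denominators in that lemma are units of $\CC[[\gamma]]$, since the numbers $y_j(0)^{\pm1}$, $j<\rho$, are pairwise distinct. Let $\theta$ be the smallest of the orders of $\gamma,y_\rho,\dots,y_{m-1}$ in $\gamma$. Using \eqref{eq:WH}, \eqref{eq:ABphi} and \eqref{eq:Zadd} we get
\[
\mathsf H_l[x^\kappa\Psi]=b^{\kappa l}(1+v)^{-\kappa(\kappa+1)/2}\sum_J\Psi_J^{\,l}\,\frac{A_J^{\,\kappa}}{\rho B_J}+O(\gamma^{(\rho-1)l+\theta l}).
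\]
It remains to collect the powers of $b$ and $1+v$ in \eqref{eq:FH}. Recall that $V=b^\rho(1+v)^s$. By \eqref{eq:delta}
\begin{align*}
\tfrac12\sigma l(l+\rho)+\kappa l+\rho\,\delta(k,l)&=\tfrac12\rho\,k(k+1),\\
s\,\delta(k,l)-\tfrac12\kappa(\kappa+1)&=\tfrac12(s-1)k(k+1)-\tfrac12\sigma(s-1)l .
\end{align*}
The terms with $k(k+1)$ give $W^{-k(k+1)}$. In the summand labeled by $J$, all factors depending on $l$ combine into the $l$-th power of the left side of Lemma \ref{lem:omega}. This power equals $\varepsilon^{l\|J\|}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

First consider the situation of Subsection \ref{ssec:blowup}. The left side of \eqref{eq:IF} and the sums $T(k_i,l_i)$ do not change under $l_i\mapsto l_i+\rho$. So we may assume that $\theta l_i>\vd$. Then the error terms in Proposition \ref{prop:limit} do not affect the coefficient of $z^{\vd/2}$. Since
\[
D^2-\sum k_i(k_i+1)=c_1(\alpha)^2-c_1(\alpha)K,
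\]
formula \eqref{eq:IF} becomes \eqref{eq:GKK3}.

Now let $S$, $H$ and $c_1$ be arbitrary. Twisting by a power of $H$ changes neither side of \eqref{eq:GKK3}. So we may assume that the hypotheses of Theorem \ref{thm:Moc} hold and that $c_1^2>0$. Write $c_1=c-\sum l_iC_i$ and $c_1(\alpha)=D-\sum k_iC_i$, where $c$ and $D$ come from the K3 surface. Then $c^2>0$. By Theorem \ref{thm:Moc}, for fixed $\rho,r,e,N$ both sides of \eqref{eq:GKK3} depend only on
\[
c^2,\quad c_2,\quad l_i,\quad k_i,\quad c_2(\alpha),\quad Dc,\quad D^2,
\]
and they are polynomial in $Dc$ and $D^2$.

Take a projective K3 surface whose Picard lattice has a basis $f_1,f_2,f_3$ with $f_1f_2=1$, $f_3^2=-2$ and all other products zero. Put $c'=f_1+\frac12c^2f_2$. Changing the sign of the basis if necessary, we may assume that $c'$ lies in the positive cone. Let $H_0$ be the sum of $f_2$ and a large multiple of an ample class, the multiple being divisible by $\rho$. Then $H_0$ is ample, $c'H_0>0$ and $c'H_0\equiv1\pmod\rho$.

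The blowup of this surface at $N$ distinct points, with the class $c'$ and the same $l_i$ and $c_2$, satisfies both \eqref{eq:coprime} and the hypotheses of Theorem \ref{thm:Moc}. For $D=af_2+a'f_3$ we have $Dc'=a$ and $D^2=-2a'^2$. So \eqref{eq:GKK3} is already proved for a Zariski dense set of values of $(Dc,D^2)$. Hence it holds for all values.

Finally, the series \eqref{eq:answer} are rational functions of $\gamma$ and of the roots $y_j$, so they are algebraic. The index $e$ does not enter their definition. \qed

\subsection{Proof of Theorem \ref{thm:unique}}

Let $T'(k,l)$ be the sums constructed from $A'_J,B'_J$. We speak of even and odd series with respect to $v^{1/2}\mapsto-v^{1/2}$.

By \eqref{eq:F} and Proposition \ref{prop:limit}, the series $T(k,l)$ has the parity of $(\rho-1)l$. Fix the $k_i$ and $l_i$, take $D=0$, and vary $c^2$ and $c_2$. Then $\vd$ takes all values which have the parity of $(\rho-1)\sum l_i$. So the case $N=1$ of \eqref{eq:GKK3} shows that $T'=T+T''$, where $T''$ has the opposite parity to $T$. The case $N=2$ with $(k_1,l_1)=(k_2,l_2)$ shows that the even part of $T'^2$ equals $T^2$. This even part is $T^2+T''^2$. Hence $T''=0$ and $T'=T$.

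By Fourier inversion in $l$, for every residue $q$ modulo $\rho$ we get
\begin{equation}\label{eq:powersums}
\sum_{\|J\|\equiv q}\frac{(A'_J)^k}{B'_J}=\sum_{\|J\|\equiv q}\frac{A_J^{\,k}}{B_J}\qquad\text{for all }k\in\ZZ .
\end{equation}
Geometric progressions with distinct ratios are linearly independent, and the two sides have the same number of terms. So it is enough to prove that the $A_J$ are pairwise distinct for $|r|\geq\rho$.

Let $y(\tau)\in\QQ[\tau^{\pm1}][[\gamma]]$ be the solution of
\[
y=\tau\left(\frac{1+\gamma y}{1+\gamma/y}\right)^{\sigma/2},\qquad\text{and write}\qquad
\log\frac{1+\gamma y}{1+\gamma/y}=\sum_{n\geq1}\gamma^n\lambda_n(\tau).
\]
Then $y_j=y(\tau_j)$ for $j<\rho$, where $\tau_j=\exp(\pi\ii j/\rho)$. Therefore
\[
\log(A_J/A_\emptyset)=\sum_{j\in J}\sum_{n\geq1}\gamma^n\lambda_n(\tau_j).
\]
The Laurent polynomial $\lambda_n$ has degree at most $n$ and changes sign under $\tau\mapsto\tau^{-1}$. Its coefficient of $\tau^n$ is the coefficient of $w^n$ in $\log(1+h)$, where $h=w(1+h)^{\sigma/2}$. By Lagrange inversion it equals $\frac1n\binom{n\sigma/2-1}{n-1}$. This number is nonzero if $\sigma\leq0$ or $\sigma\geq2$, that is, if $|r|\geq\rho$.

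So $\lambda_1,\dots,\lambda_{\rho-1}$ span the same space as $\tau^n-\tau^{-n}$, $1\leq n<\rho$. The matrix $\big(\sin(\pi nj/\rho)\big)_{n,j=1}^{\rho-1}$ is invertible. Hence $A_J$ determines $J$.

It remains to discuss the dependence on $r$. The series $\gamma^{1-\rho}\Psi$ belongs to $\QQ[s][X][[\gamma]]$. By Hensel's lemma over $\QQ[s]$, it is the product of a monic polynomial of degree $\rho-1$ and a unit. The roots of this polynomial are simple at $\gamma=0$, and at $\gamma=0$ they do not depend on $s$. So the $y_j$ with $j<\rho$ have coefficients in $\CC[s]$.

The logarithm of the unit also has coefficients polynomial in $s$. Its part with positive powers of $\xi$ is the logarithm of $\varphi_J(\xi)/\prod_{j<\rho}(1-y_j^J\xi)$. By \eqref{eq:ABphi}, \eqref{eq:Zadd} and \eqref{eq:Zp}, the coefficients of $A_J$ and $B_J$ are polynomials in $s$.

Any other polynomial family agrees with ours for infinitely many $r$ via one and the same permutation. Therefore it agrees with ours for all $r$. \qed

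\subsection{Toda-like equation and examples}

The sums $T(k,l)$ play the role of tau functions.

\begin{prop}
For $k\in\QQ$ and $l\in\ZZ/\rho\ZZ$ we have
\begin{equation}\label{eq:Toda}
T(k+1,l)\,T(k-1,l)=(1+v)\,T(k,l)^2-v\,T(k+R,l+1)\,T(k-R,l-1).
\end{equation}
\end{prop}

\begin{proof}
The Desnanot-Jacobi identity for Hankel determinants reads
\[
D_{l+1}(\mu-1)D_{l-1}(\mu+1)=D_l(\mu-1)D_l(\mu+1)-D_l(\mu)^2 .
\]
Take $e=1$. Then $V=1$, $W^2=1+v$ and $z=v(1+v)^{R^2-1}$. By \eqref{eq:F} the identity becomes
\[
\cF(k+1,l)\,\cF(k-1,l)=\cF(k,l)^2-z\,\cF(k+R,l+1)\,\cF(k-R,l-1).
\]
Now let $l\to\infty$ in a fixed class modulo $\rho$ and use Proposition \ref{prop:limit}.
\end{proof}

Equation \eqref{eq:Toda} is an autonomous version of the Toda-like equation with Chern-Simons term discussed in \cite[Section 4.2]{BS}, with $r$ in the role of the Chern-Simons level. The sum \eqref{eq:AJ} has the form of a solution with $\rho-1$ solitons. For Donaldson invariants, a soliton form of the blowup function was found by physical arguments in \cite{EGM}.

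\paragraph{Rank two.}
For $\rho=2$, $r=0$ we have $P=\gamma(X+2\gamma)$. In terms of the Verlinde variable $z=v/(1+v)$ we get
\[
A_J=1\pm z^{1/2},\qquad B_J=(1\pm z^{1/2})^{-1},
\]
where the upper sign corresponds to $J=\emptyset$. These are the series conjectured in \cite{GKW}. For $\rho=2$, $r=-1$ we have $P=\gamma(X+\gamma)$ and
\[
A_J=1+\frac v2\pm\sqrt{v+\frac{v^2}4},\qquad B_J=1+\frac v4\mp\frac12\sqrt{v+\frac{v^2}4}.
\]

\section{Discussion}\label{sec:disc}

\paragraph{Surfaces of general type.}
Formula \eqref{eq:GK} is now completely explicit, but for $\rho>1$ we have proved it only on blowups of K3 surfaces. The universal function in Theorem \ref{thm:Moc} is a residue of a multiplicative expression and is not multiplicative itself. So the case $K^2>0$ does not follow formally from the case $K^2<0$. One needs to evaluate this residue, as was done for rank two Donaldson invariants in \cite{GNY}. The virtual blowup formula of \cite{KT} should reduce the problem, with point insertions, to minimal surfaces.

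\paragraph{Strange duality.}
Equation \eqref{eq:roots} can be rewritten as
\[
\left(\frac{y+\gamma}{1+\gamma y}\right)^{\rho+r}=y^{r-\rho}.
\]
It is invariant under $\rho\leftrightarrow r$, $\gamma\leftrightarrow\gamma^{-1}$. It would be interesting to relate this symmetry to the virtual version of strange duality mentioned in \cite{GM}.

\paragraph{Other genera.}
Proposition \ref{prop:Gr} does not depend on the integrand. For the $\chi_y$-genus or the elliptic genus, the Vandermonde determinant in \eqref{eq:Gysin} is replaced by a Cauchy type determinant. One may ask whether the limit of large $l$ can still be computed.

\appendix

\section{Hankel determinants}

For a function $f$ of $X=\xi+\xi^{-1}$ put
\begin{equation}\label{eq:H}
\mathsf E[f]=-\tfrac12\CT_\xi\big[(\xi-\xi^{-1})^2f\big],\qquad \mathsf H_l[f]=\det\big(\mathsf E[X^{i+j}f]\big)_{i,j=0}^{l-1}.
\end{equation}
By the formulas of Heine and Weyl, $\mathsf H_l[f]$ is the average of $\prod_{i=1}^lf(\xi_i)$ over the compact group $Sp(2l)$, where $\xi_i^{\pm1}$ are the eigenvalues.

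For a finite product $\varphi(\xi)=\prod_a(1-w_a\xi)^{n_a}$ put
\begin{equation}\label{eq:Z}
\cZ(\varphi)=\prod_{a<a'}(1-w_aw_{a'})^{-n_an_{a'}}\prod_a(1-w_a^2)^{-n_a(n_a+1)/2}.
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:Zadd}
\cZ\big(\varphi\cdot(1-w\xi)^n\big)=\cZ(\varphi)\,\varphi(w)^{-n}\,(1-w^2)^{-n(n+1)/2}.
\end{equation}
If the $w_a$ are formal variables and $\mathsf p_n=-\sum_an_aw_a^n$, then
\begin{equation}\label{eq:Zp}
\log\varphi(\xi)=\sum_{n\geq1}\frac{\mathsf p_n\xi^n}n,\qquad \log\cZ(\varphi)=\sum_{n\geq1}\frac{\mathsf p_n^2-\mathsf p_{2n}}{2n}.
\end{equation}

The next lemma is a form of the known formula for ratios of characteristic polynomials on the symplectic group, see \cite{BG}. We derive it from classical facts about orthogonal polynomials \cite[Chapter II]{Sz}.

\begin{lemma}\label{lem:Szego}
Let the $w_a$ be formal variables and $n_a\in\CC$. Let $t_1^{\pm1},\dots,t_q^{\pm1}$ be pairwise distinct, and put $X_j=t_j+t_j^{-1}$. Then, modulo terms of degree greater than $l$ in the $w_a$,
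\begin{equation}
\mathsf H_l\Big[\varphi(\xi)\varphi(\xi^{-1})\prod_{j=1}^q(X-X_j)\Big]=\sum_{\zeta_j=t_j^{\pm1}}\ \prod_{j=1}^q(-\zeta_j)^{-l}\cdot\cZ\Big(\varphi\cdot\prod_{j=1}^q(1-\zeta_j\xi)\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Zadd} and \eqref{eq:Zp}, the terms of degree at most $l$ on both sides are universal polynomials in $\mathsf p_1,\dots,\mathsf p_l$. The first $l$ power sums of $l$ variables are algebraically independent. So it is enough to consider $\varphi=1/h$, where $h=\prod_{a=1}^l(1-w_a\xi)$. Put $f=1/\big(h(\xi)h(\xi^{-1})\big)$.

The Cauchy identity for symplectic characters reads
\[
\prod_{i=1}^lf(\xi_i)=\prod_{a<a'}(1-w_aw_{a'})^{-1}\sum_\lambda sp_\lambda(\xi_1,\dots,\xi_l)\,s_\lambda(w_1,\dots,w_l).
\]
Averaging it over $Sp(2l)$ we get $\mathsf H_l[f]=\cZ(\varphi)$. This is the case $q=0$.

For $n\geq l$ the expression
\[
Q_n(X)=\frac{\xi^{n+1}h(\xi^{-1})-\xi^{-n-1}h(\xi)}{\xi-\xi^{-1}}
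\]
is a monic polynomial of degree $n$ in $X$. It is orthogonal to all polynomials of smaller degree, because for $0\leq j<n$
\[
\mathsf E\Big[fQ_n\,\frac{\xi^{j+1}-\xi^{-j-1}}{\xi-\xi^{-1}}\Big]=-\CT_\xi\Big[\frac{(\xi^{j+1}-\xi^{-j-1})\,\xi^{n+1}}{h(\xi)}\Big]=0 .
\]
Therefore Christoffel's formula gives
\[
\mathsf H_l\Big[f\prod_j(X_j-X)\Big]=\mathsf H_l[f]\;\frac{\det\big(Q_{l+i-1}(X_j)\big)_{i,j=1}^q}{\prod_{i<j}(X_j-X_i)} .
\]
We have
\[
Q_{l+i-1}(X_j)=\sum_{\zeta_j=t_j^{\pm1}}\frac{\zeta_j^{-l-i+1}h(\zeta_j)}{1-\zeta_j^2},\qquad X_j-X_i=(\zeta_j^{-1}-\zeta_i^{-1})(1-\zeta_i\zeta_j).
\]
Expanding the determinant by columns, we see that the ratio in Christoffel's formula equals
\[
\sum_{\zeta_j=t_j^{\pm1}}\frac{\prod_j\zeta_j^{-l}h(\zeta_j)}{\prod_{i\leq j}(1-\zeta_i\zeta_j)} .
\]
By \eqref{eq:Zadd} this is the required formula. The sign $(-1)^{ql}$ comes from replacing $X_j-X$ by $X-X_j$.
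\end{proof}

\end{document}
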